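# A Gallai–Edmonds structure theorem for claw-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ku and Wong proved a Gallai–Edmonds structure theorem for every root of the weighted matching polynomial, and Spier later refined it. These results can be read as statements about independence polynomials of certain line graphs. We extend them to all finite claw-free graphs with positive vertex weights, and show that no larger hereditary class is possible. We deduce a Tutte–Berge formula for root multiplicities and a Parter–Wiener theorem for chordal claw-free graphs. We also show that a connected claw-free graph has only simple independence roots if it is net-free, is vertex-transitive, or has no nonempty simplicial clique.

## 1. Introduction

### 1.1 Previous results

Let $H$ be a finite simple graph with edge weights $\lambda_e>0$ and vertex weights $r_u\in\mathbb R$. Its weighted matching polynomial is
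$$\eta_H(x)=\sum_{M\text{ matching}}\ \prod_{e\in M}(-\lambda_e)\prod_{u\notin V(M)}(x-r_u).$$
In the notation of [8], $\lambda_e=|w(e)|^2$ and $r_u=w_1(u)$. Fix $\xi\in\mathbb R$. Let $D_H$ be the set of vertices whose deletion lowers the multiplicity of $\xi$ as a root. Let $A_H$ be the set of vertices outside $D_H$ that have a neighbour in $D_H$.

Building on Godsil [5] and Ku and Chen [7], Ku and Wong [8] proved the following.

* **Stability.** Deleting a vertex of $A_H$ does not alter the amount by which deleting another vertex changes the multiplicity.
* **Gallai's lemma.** If $H$ is connected and $D_H=V(H)$, then $\xi$ is a simple root.
* **Multiplicity.** The multiplicity of $\xi$ is the number of components of $H[D_H]$ minus $|A_H|$.

To my knowledge, the strongest known version for finite graphs is due to Spier [10]; see [11, §2.1] for a recent account. He proved that $\eta_{H-u-v}/\eta_{H-u}$ and $\eta_{H-v}/\eta_H$ take the same value at $\xi$ whenever $u\in A_H$ and $v\ne u$. He also proved that any $j\ge1$ vertices of $A_H$ are adjacent to at least $j+1$ components of $H[D_H]$. In a different direction, not pursued here, Bencs and Mészáros [2] treated matching measures of infinite graphs.

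Matchings are independent sets in line graphs. Line graphs are *claw-free*, that is, they have no induced $K_{1,3}$. Chudnovsky and Seymour [3] extended the Heilmann–Lieb real-rootedness theorem [6] from line graphs to claw-free graphs. We make the same extension for the Gallai–Edmonds theorem.

### 1.2 Definitions

Let $G=(V,E)$ be a finite simple graph with vertex weights $w_v>0$. Put
$$P_G(t)=\sum_{S\text{ independent}}\omega(S),\qquad\text{where }\ \omega(S)=\prod_{v\in S}(-tw_v).$$
If $G$ is claw-free, then all roots of $P_G$ are real and positive. This is [3] for unit weights and is due to Engström [4] in general; see also [9].

Fix $\theta>0$, and let $m(G)\ge0$ be the multiplicity of $\theta$ as a root of $P_G$. We identify a vertex set with the weighted subgraph it induces, and write $c(X)$ for the number of components of $X$. The set of vertices outside $X$ with a neighbour in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. Rational functions are evaluated in lowest terms, with values in $\mathbb R\cup\{\infty\}$.

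Following Godsil's terminology, a vertex or vertex set $X$ is *essential*, *neutral* or *positive* if $m(G-X)-m(G)$ equals $-1$, $0$ or $1$, respectively. As in [3], a clique $K$ is *simplicial* if $N(v)\setminus K$ is a clique for every $v\in K$. The empty set counts as a simplicial clique.

A claw-free graph $C$ is **critical** if it is connected, $m(C)=1$, and every nonempty simplicial clique of $C$ is essential in $C$.

For a claw-free graph $G$ we define three objects.

* Delete from $G$ the union of all non-essential simplicial cliques. Let $D(G)$ be the union of those remaining components that contain an essential vertex of $G$.
* A simplicial clique is **special** if it is disjoint from $D(G)$ and meets $N(D(G))$. Let $\mathcal A(G)$ be the set of special cliques.
* Let $R(G)=V\setminus\big(D(G)\cup\bigcup\mathcal A(G)\big)$.

One cannot simply take $D(G)$ to be the set of essential vertices. The 4-cycle with weights $1,2,1,2$ has polynomial $(1-t)(1-5t)$. For $\theta=1$, its essential vertices are the two of weight $2$, and the subgraph they induce does not have $1$ as a root.

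### 1.3 New results

**Theorem 1.** *Let $G$ be claw-free with positive weights and let $\theta>0$. Write $D=D(G)$, $\mathcal A=\mathcal A(G)$ and $R=R(G)$.*

**(a) Decomposition.** *Every component of $D$ is critical, and $P_R(\theta)\neq0$. Every vertex of $N(D)$ lies in exactly one special clique and has neighbours in exactly one component of $D$.*

**(b) Multiplicity.** *$m(G)=c(D)-|\mathcal A|$.*

**(c) Surplus.** *Any $j\ge1$ special cliques together have neighbours in at least $j+1$ components of $D$.*

**(d) Essential sets.** *A simplicial clique is essential if and only if it meets $D$. A vertex is essential in $G$ if and only if it is an essential vertex of a component of $D$.*

*More generally, $m(G-X)\ge m(G)-|X|$ for every $X\subseteq V$. Equality holds if and only if $X$ consists of essential vertices of distinct components of $D$, and the special cliques can be matched to distinct adjacent components of $D$ that avoid $X$.*

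**(e) Stability.** *Every $K\in\mathcal A$ is positive, and*
$$D(G-K)=D,\qquad R(G-K)=R,\qquad \mathcal A(G-K)=\{L\setminus K: L\in\mathcal A,\ L\ne K\}.$$
*Moreover, for every simplicial clique $L\neq K$ of $G$,*
$$\frac{P_{G-K-L}}{P_{G-K}}(\theta)=\frac{P_{G-L}}{P_G}(\theta).$$

**(f) Decoupling.** *For every $X\subseteq V\setminus N[D]$,*
$$\frac{P_{G-X}}{P_G}(\theta)=\frac{P_{R\setminus X}(\theta)}{P_R(\theta)}.$$

**(g) Gallai's lemma.** *Suppose that $G$ is connected and $P_G(\theta)=0$. If every vertex is essential, or if no simplicial clique is positive, then $G$ is critical. In particular, $\theta$ is then a simple root.*

Section 6 recovers the theorems of Ku–Wong and Spier, for all weights and all real $\xi$. They are the case in which $G$ is the line graph of a graph with a pendant edge attached at every vertex. Theorem 1 also covers, for example, all complements of triangle-free graphs and all proper circular-arc graphs.

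Let $c_\theta(X)$ be the number of components of $X$ that have $\theta$ as a root.

**Corollary 2 (Tutte–Berge formula).** *If $G$ is claw-free, then*
$$m(G)=\max_{\mathcal K}\Big(c_\theta\big(G-\textstyle\bigcup\mathcal K\big)-|\mathcal K|\Big),$$
*where $\mathcal K$ ranges over all sets of simplicial cliques of $G$. The largest root multiplicity over all positive weightings of $G$ is $\max_{\mathcal K}\big(c(G-\bigcup\mathcal K)-|\mathcal K|\big)$.*

The *net* is a triangle with a pendant vertex attached at each corner.

**Corollary 3 (simple roots).** *Let $G$ be connected and claw-free. All roots of $P_G$ are simple in each of the following cases:*

1. *$G$ has no nonempty simplicial clique;*
2. *the weight-preserving automorphisms of $G$ act transitively on $V$;*
3. *$G$ has no induced net.*

**Corollary 4 (Parter–Wiener theorem).** *Let $G$ be connected, claw-free and chordal, with $m(G)\ge2$. Then there is a simplicial clique $K$ such that $m(G-K)=m(G)+1$ and at least three components of $G-K$ have $\theta$ as a root.*

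**Sharpness.** Give the leaves of a claw the weights $2,2,\frac34$ and its centre the weight $\frac14$. Its polynomial is
$$(1-2t)^2(1-\tfrac34t)-\tfrac14t=(1-t)^2(1-3t).$$
No single leaf has $1$ as a root, so every induced subgraph has $c_1\le1$. The Tutte–Berge formula therefore fails at $\theta=1$. Theorem 1(b) fails too: deleting any vertex gives multiplicity $0$, so $D=\emptyset$. Thus the claw-free graphs are the largest hereditary class for which these results hold with all positive weights.

The net with unit weights has polynomial $(1-t)^2(1-4t)$. Together with Corollary 3, the two examples give an exact characterization: *a graph has no induced claw and no induced net if and only if each of its connected induced subgraphs has only simple roots under every positive weighting.*

**Method.** The proofs for matchings can start a recursion at any vertex of $H$, that is, at a simplicial clique of the line graph. A claw-free graph may have no nonempty simplicial clique at all, as the icosahedron shows. So the special cliques have to be constructed. We find them in a smaller induced subgraph and prove that they extend to simplicial cliques of $G$ (Lemma 10). The structure theory of claw-free graphs is not used.

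## 2. Multiplicity lemmas

In Sections 2–5, $G$ is claw-free. Since $P$ is multiplicative over components, $m$ is additive over components. A simplicial clique of $G$ restricts to a simplicial clique of every induced subgraph.

**Lemma 5.** *If $u\notin Y\subseteq V$ and $N(u)\cap Y$ is a clique, then it is a simplicial clique of $Y$.*

*Proof.* Let $p\in N(u)\cap Y$. Two nonadjacent neighbours of $p$ in $Y\setminus N(u)$ would form, with $u$, the leaves of a claw centred at $p$. ∎

For a simplicial clique $K$, put $f_{G,K}=P_{G-K}/P_G$. The next lemma combines the simplicial-clique recursion of [3] with the continued-fraction viewpoint of [10].

**Lemma 6.** *Let $K$ be a simplicial clique.*

1. *$|m(G-K)-m(G)|\le1$. If $K$ is essential, then the residue of $f_{G,K}$ at $\theta$ is negative.*
2. *$K$ is positive if and only if $N(u)\setminus K$ is essential in $G-K$ for some $u\in K$.*

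*Proof.* For $u\in K$, the clique $L_u=N(u)\setminus K$ is simplicial in $G-K$ by Lemma 5. An independent set contains at most one vertex of $K$, so
$$\frac1{f_{G,K}(t)}=1-t\sum_{u\in K}w_u\,f_{G-K,L_u}(t).\tag{1}$$
Put $g_{G,K}(\zeta)=\zeta f_{G,K}(\zeta^2)$. Then $g_{G,\emptyset}(\zeta)=\zeta$, and
$$-\frac1{g_{G,K}(\zeta)}=-\frac1\zeta+\sum_{u\in K}w_u\,g_{G-K,L_u}(\zeta).$$
By induction on $|V|$, the real rational function $g_{G,K}$ maps the open upper half-plane into itself.

Let $\gamma(\zeta-\sqrt\theta)^j$ be its leading Laurent term at $\sqrt\theta$. Then $\gamma\sin(j\varphi)\ge0$ for all $0<\varphi<\pi$. Hence $|j|\le1$, and $\gamma<0$ if $j=-1$. This proves part 1.

By part 1, poles at $\theta$ of the summands in (1) cannot cancel. So $f_{G,K}(\theta)=0$ exactly when some summand has a pole at $\theta$, which is part 2. ∎

Let $U$ be a union of $s$ simplicial cliques of $G$. Deleting them one at a time gives, for every $X\subseteq V$,
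$$m(G-X)\ge m(G-X-U)-s.\tag{2}$$

The next lemma requires no simplicial clique. Its proof uses a version of Bencs's Christoffel–Darboux identities, obtained by his switching argument [1].

**Lemma 7.** *Let $k=m(G)$.*

1. *If $J$ is a single vertex or a pair of adjacent vertices, then $m(G-N[J])\ge k-1$.*
2. *A vertex $v$ is essential if and only if $m(G-N[v])=k-1$. If $k\geq1$, an essential vertex exists.*

*Proof.* For $y:V\to\mathbb R$, write $y(S)=\sum_{v\in S}y(v)$ and $Q_i=\sum_S y(S)^i\omega(S)$, summing over independent sets. We claim that
$$P_GQ_2-Q_1^2=\sum_J\delta_y(J)^2\,\omega(J)\,P_{G-N[J]}^2.\tag{3}$$
Here $J$ ranges over the nonempty vertex sets that induce connected bipartite graphs, and $\delta_y(J)$ is the difference between the $y$-sums of the two colour classes of $J$.

The left side of (3) equals
$$\tfrac12\sum_{S,T}(y(S)-y(T))^2\omega(S)\omega(T),$$
where $S,T$ are independent. The difference $y(S)-y(T)$ is a sum of terms $\pm\delta_y(J)$, one for each component $J$ of $S\triangle T$. Exchanging $S$ and $T$ on one component preserves independence, $S\triangle T$ and $\omega(S)\omega(T)$, and it changes one sign. Hence the cross terms in the square cancel. A pair $(S,T)$ for which $J$ is a component of $S\triangle T$ is specified by one of the two assignments of the colour classes of $J$ to $S$ and $T$, together with an arbitrary pair of independent sets of $G-N[J]$. This proves (3).

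Since $G$ is claw-free, each $J$ in (3) is a path or an even cycle. Take $y\equiv1$. Then $\delta_y(J)^2$ is $1$ if $|J|$ is odd and $0$ otherwise. Also $Q_1=tP_G'$ and $Q_2=t(tP_G')'$, so the left side of (3) vanishes to order at least $2k-2$ at $\theta$. Every term on the right is nonpositive for $t>0$, so every term vanishes to at least that order. Thus $m(G-N[J])\ge k-1$ whenever $|J|$ is odd, and in particular for single vertices.

Now let $y$ be the indicator function of a vertex $v$. Then $Q_1=Q_2=-tw_vP_{G-N[v]}$, so the left side of (3) again vanishes to order at least $2k-2$. So do the terms with $|J|$ odd, by the previous paragraph. The terms with $|J|$ even are nonnegative for $t>0$, so each of them vanishes to at least that order as well. Taking $J$ to be an edge at $v$ completes part 1.

The equivalence in part 2 follows from part 1 and the identity $P_G=P_{G-v}-tw_vP_{G-N[v]}$. Existence follows from part 1 and $P_G'=-\sum_vw_vP_{G-N[v]}$, because $P_G'$ vanishes to order exactly $k-1$. ∎

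**Lemma 8 (leading term).** *Let $U$ be the union of simplicial cliques $K_1,\dots,K_s$. Let $C_1,\dots,C_q$ be distinct critical components of $G-U$, and let $W$ be the rest of $G-U$. Call an independent set $S\subseteq U$ a* transversal *if it has neighbours in $s$ of the $C_j$. Then, as $t\to\theta$,*
$$P_G(t)=\Lambda\,P_W(\theta)\,(t-\theta)^{q-s}+O(|t-\theta|^{q-s+1}).$$
*The constant $\Lambda$ depends only on $s$, the sets $C_j$, and the weighted subgraph $N[C_1\cup\dots\cup C_q]$. It is nonzero if and only if a transversal exists.*

*Proof.* Sorting independent sets by their intersection with $U$ gives
$$P_G=\sum_{S\subseteq U\text{ independent}}\omega(S)\,P_{W\setminus N(S)}\prod_{j=1}^qP_{C_j\setminus N(S)}.$$
Here $|S|\le s$. For $a\in U$, the set $N(a)\setminus U$ is a clique, so $a$ has neighbours in at most one component of $G-U$. If $S$ is not a transversal, then at least $q-s+1$ of the $C_j$ avoid $N(S)$, and the term of $S$ is absorbed in the error.

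If $S$ is a transversal, then its $s$ vertices $a$ have neighbours in distinct components $C(a)\in\{C_1,\dots,C_q\}$ and have none in $W$. Its term is
$$P_W\prod_{j=1}^qP_{C_j}\prod_{a\in S}\Big(-tw_a\,f_{C(a),\,N(a)\cap C(a)}\Big).$$
By Lemma 5, $N(a)\cap C(a)$ is a nonempty simplicial clique of the critical graph $C(a)$, so it is essential there. By Lemma 6, the factor belonging to $a$ has a simple pole at $\theta$ with residue $b_a>0$. The lemma follows with
$$\Lambda=\prod_{j=1}^qP_{C_j}'(\theta)\sum_{S\text{ transversal}}\ \prod_{a\in S}b_a.\qquad∎$$

## 3. Frames

This section does not involve weights. From here until the proof of Theorem 1, the letter $D$ denotes an arbitrary vertex set.

A **frame** in $G$ is a pair $(D,\mathcal B)$, where $D\subseteq V$ and $\mathcal B$ is a partition of $N(D)$ into nonempty cliques, called *blocks*, such that:

* **(F1)** each $a\in N(D)$ has neighbours in exactly one component of $D$, denoted $C(a)$;
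* **(F2)** if $a,b\in N(D)$ are adjacent and $C(a)\ne C(b)$, then $a$ and $b$ lie in the same block.

These conditions involve only the subgraph $N[D]$. By (F1), the sets $N[C]$, for $C$ a component of $D$, are pairwise disjoint.

A block $B$ is *incident* with the components $C(a)$ for $a\in B$. The *excess* of the frame is $c(D)-|\mathcal B|$. The frame is *expanding* if any $j\ge1$ blocks are together incident with at least $j+1$ components.

If $D'$ is a union of components of $D$, then the nonempty sets $B\cap N(D')$ are the blocks of a frame on $D'$. We call it a *subframe*. The following pruning argument is standard; compare the refinement of Aomoto subsets in [11].

**Lemma 9.** *Every frame has an expanding subframe of at least the same excess.*

*Proof.* Among the subframes of maximum excess, including the empty one, choose one with fewest components. Suppose that $j\ge1$ of its blocks are incident with at most $j$ components. Removing those components removes at least $j$ blocks, so the excess does not decrease. This contradicts the choice. ∎

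Define the *completion* of a block $B$ to be
$$\widehat B=B\cup\big(N(B)\setminus N[D]\big).$$
Since $\widehat B\cap N[D]=B$, distinct blocks have distinct completions.

**Lemma 10.** *Let $(D,\mathcal B)$ be an expanding frame. The completions of its blocks are exactly the simplicial cliques of $G$ that avoid $D$ and meet $N(D)$. Moreover,*
$$N(a)\setminus\widehat B\subseteq N[C(a)]\qquad\text{for all }a\in B\in\mathcal B.\tag{4}$$

*Proof.* For each $a\in N(D)$, choose a neighbour $a^*\in C(a)$. Fix a block $B$. Call $a,a'\in B$ *partners* if $C(a)\neq C(a')$. Since $B$ is incident with at least two components, every vertex of $B$ has a partner. If $a,a'$ are partners, then every vertex of $B$ is a partner of at least one of them.

*Step 1: $\widehat B$ is a clique.* Let $y\notin N[D]$ be adjacent to $a\in B$, and let $a'$ be a partner of $a$. The vertex $a$ is adjacent to $a^*$, $a'$ and $y$, while $a^*$ is adjacent to neither $a'$ nor $y$. Hence $y$ is adjacent to $a'$. So $y$ is adjacent to every partner of $a$ and, by the same argument, to every partner of $a'$. Thus $y$ is adjacent to all of $B$. Any two vertices of $\widehat B\setminus B$ are therefore neighbours of $a$ that are nonadjacent to $a^*$, so they are adjacent to each other.

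*Step 2: for $a\in B$, (4) holds and $N(a)\setminus\widehat B$ is a clique.* Let $p\in N(a)\setminus\widehat B$. Then $p\in N[D]\setminus B$. By (F1) and (F2), either $p\in C(a)$, or $p$ lies in another block and $C(p)=C(a)$. This gives (4). Applying (4) also to a partner $a'$ shows that $a'$ has no neighbour in $N(a)\setminus\widehat B$. Since there is no claw centred at $a$, that set is a clique.

*Step 3: for $y\in\widehat B\setminus B$, the set $N(y)\setminus\widehat B$ is a clique.* Suppose it contains two nonadjacent vertices $p,p'$. Neither lies in $D$, because $y\notin N[D]$. Take partners $a,a'\in B$. Since there is no claw centred at $y$, each of $a,a'$ is adjacent to $p$ or $p'$. By (4), they have no common neighbour outside $\widehat B$. So we may assume that $a$ is adjacent to $p$ and $a'$ to $p'$.

By (4) again, $p,p'\in N(D)$. Their blocks differ from $B$, and they differ from each other because blocks are cliques. By Step 1, $y$ is adjacent to every vertex of these three blocks. By expansion and Hall's theorem, we can choose one vertex from each of the three blocks so that their components $C(\cdot)$ are distinct. By (F2), the chosen vertices are pairwise nonadjacent. They form a claw with $y$, a contradiction.

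Steps 1–3 show that $\widehat B$ is a simplicial clique.

*Step 4: there are no others.* Let $L$ be a simplicial clique that avoids $D$ and contains $a\in B$. The clique $N(a)\setminus L$ contains $a^*$. So every other neighbour of $a$ that is nonadjacent to $a^*$ belongs to $L$. Thus $L$ contains $\widehat B\setminus B$ and every partner of $a$. Repeating the argument with a partner $a'$ gives $\widehat B\subseteq L$. By (4), no vertex outside $\widehat B$ is adjacent to both $a$ and $a'$. Hence $L=\widehat B$. ∎

## 4. Proof of Theorem 1

Let $(D,\mathcal B)$ be an expanding frame in which every component of $D$ is critical. Put
$$s=|\mathcal B|,\qquad U=\bigcup_{B\in\mathcal B}\widehat B,\qquad R=V\setminus(D\cup U).$$
Since $N(D)\subseteq U$, the components of $D$ are components of $G-U$. Lemma 10 and (2) give
$$m(G)\ge m(G-U)-s=c(D)+m(R)-s.\tag{5}$$
In particular, the excess is at most $m(G)$.

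Call a frame **tight** if it is expanding, all components of $D$ are critical, and its excess equals $m(G)$. For a tight frame, (5) shows that $m(R)=0$ and $m(G-U)=m(G)+s$. The $s$ completions can be deleted in any order, and each deletion raises the multiplicity by at most one. So every completion is positive in $G$.

We will apply Lemma 8 to graphs $G-X$, using the cliques $\widehat B\setminus X$ and a chosen set of components of $D$ that avoid $X$. By (F2), a transversal is then the same thing as a choice of one vertex $a\notin X$ from each block, such that the $C(a)$ are distinct chosen components.

**Lemma 11.** *Let $(D,\mathcal B)$ be a tight frame. A simplicial clique is essential if and only if it meets $D$. A vertex is essential in $G$ if and only if it is an essential vertex of a component of $D$.*

*Proof.* Let $X$ be any clique. If $X$ avoids $D$, then (2) gives $m(G-X)\ge c(D)-s=m(G)$, so $X$ is not essential.

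Suppose that $X$ meets a component $C$ of $D$. Then $X\subseteq N[C]$. So $X$ avoids $R$, and it avoids $N[C']$ for every other component $C'$. We claim that $X$ is essential if and only if $m(C\setminus X)=0$.

If $m(C\setminus X)\geq1$, then (2) again gives $m(G-X)\ge m(G)$. If $m(C\setminus X)=0$, apply Lemma 8 to $G-X$ with the components of $D$ other than $C$. Here $W=R\cup(C\setminus X)$, so $P_W(\theta)\ne0$. A transversal exists by expansion and Hall's theorem. Therefore $m(G-X)=c(D)-1-s=m(G)-1$, which proves the claim.

When $X$ is a single vertex, the claim is the assertion of the lemma. When $X$ is simplicial, $X\cap C$ is a nonempty simplicial clique of the critical graph $C$. Hence $m(C\setminus X)=0$, and $X$ is essential. ∎

**Proposition 12.** *Every claw-free graph has a tight frame.*

*Proof.* We use induction on $|V|$. Put $k=m(G)$. If $k=0$, take the empty frame. If $G$ is disconnected, take the union of tight frames of its components. So assume that $G$ is connected and $k\ge1$.

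**Case 1: some nonempty simplicial clique $K$ is not essential.** Let $(D,\mathcal B)$ be a tight frame of $G-K$, and put $B_0=K\cap N_G(D)$. By Lemma 6, $K$ is positive exactly when one of the simplicial cliques $N(u)\setminus K$, for $u\in K$, is essential in $G-K$. By Lemma 11, this happens exactly when $B_0\neq\emptyset$.

If $K$ is neutral, then $B_0=\emptyset$. So $(D,\mathcal B)$ is a frame of $G$ of excess $k$, and it is tight.

If $K$ is positive, we claim that $(D,\mathcal B\cup\{B_0\})$ is a frame of $G$. Only conditions involving a vertex $a\in B_0$ need checking. The clique $N(a)\setminus K$ meets only one component of $D$, which gives (F1). If $b\in N_G(D)\setminus K$ is adjacent to $a$, then $b$ lies in that clique, and so it is adjacent to a vertex of $C(a)$. Hence $C(b)=C(a)$, which gives (F2).

This frame has excess $(k+1)-1=k$. By Lemma 9, it has an expanding subframe of excess at least $k$. The components of the subframe are critical, so it is tight by (5).

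**Case 2: every nonempty simplicial clique is essential.** This includes the case in which there are none. If $k=1$, then $G$ is critical and $(V,\emptyset)$ is a tight frame. We show that $k\ge2$ is impossible. The final count is modelled on the proof of Gallai's lemma in [7, 8].

By Lemma 7, there is a vertex $v$ such that $G'=G-N[v]$ has $m(G')=k-1\ge1$. Let $(D,\mathcal B)$ be a tight frame of $G'$, with $s$ blocks. Then $c(D)=k-1+s$, and in particular $D\neq\emptyset$.

For $u\in N(v)$, put $L_u=N(u)\setminus N[v]$. This is a clique because there is no claw centred at $u$, and it is simplicial in $G'$ by Lemma 5. Lemma 7 gives
$$m(G'-L_u)=m(G-N[\{u,v\}])\ge k-1=m(G').$$
So $L_u$ is not essential in $G'$, and it avoids $D$ by Lemma 11.

Thus no vertex of $N[v]$ has a neighbour in $D$, and $(D,\mathcal B)$ is an expanding frame of $G$ itself. Since $G$ is connected and $\emptyset\ne D\ne V$, we have $s\ge1$.

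Form the completions in $G$, and let $U$ be their union. By Lemma 10 they are nonempty simplicial cliques of $G$, so they are essential. Deleting the first lowers the multiplicity to $k-1$, and each further deletion raises it by at most one. Hence $m(G-U)\le k+s-2$. But the components of $D$ are components of $G-U$, so $m(G-U)\ge c(D)=k+s-1$. This is a contradiction. ∎

*Proof of Theorem 1.* Take a tight frame $(D,\mathcal B)$, with $s$, $U$ and $R$ as above. We first identify it with the objects defined in Section 1.2.

Let $Z$ be the union of the non-essential simplicial cliques. By Lemmas 10 and 11, $Z$ avoids $D$ and contains $N(D)$. So the components of $D$ are components of $G-Z$. By Lemmas 7 and 11, they are exactly the components that contain an essential vertex of $G$. Hence $D=D(G)$. Lemma 10 now gives $\mathcal A(G)=\{\widehat B:B\in\mathcal B\}$, and so $R=R(G)$.

Parts (a), (b) and (c) follow from tightness and the remarks after (5). The first two assertions of (d) are Lemma 11.

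*The rest of (d).* Let $n_0$ be the number of components $C$ of $D$ with $m(C\setminus X)=0$. Each of them meets $X$, so $n_0\le|X|$. By (2),
$$m(G-X)\ge c(D)-n_0-s\ge m(G)-|X|.$$
Equality forces $n_0=|X|$, which means that $X$ consists of essential vertices of distinct components of $D$. For such an $X$, apply Lemma 8 to $G-X$ with the $c(D)-|X|$ components that avoid $X$. Here $P_W(\theta)\neq0$, so equality holds exactly when a transversal exists. This is the stated matching condition.

*Part (f).* Apply Lemma 8 to $G$ and to $G-X$, using all components of $D$. Since $X$ avoids $N[D]$, the same constant $\Lambda$ occurs in both expansions. It is nonzero by Hall's theorem. Both polynomials vanish to order at least $m(G)$, and their coefficients of $(t-\theta)^{m(G)}$ are $\Lambda P_R(\theta)\ne0$ and $\Lambda P_{R\setminus X}(\theta)$, respectively. Dividing gives (f).

*Part (e).* We have already seen that $K=\widehat B$ is positive. The pair $(D,\mathcal B\setminus\{B\})$ is an expanding frame of $G-K$ with critical components. Its excess is $m(G)+1=m(G-K)$, so it is tight. Its completions in $G-K$ are the sets $\widehat{B'}\setminus K$ for $B'\ne B$. The identification above, applied to $G-K$, gives the formulas for $D$, $R$ and $\mathcal A$.

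Now let $L\neq K$ be a simplicial clique of $G$. There are three possibilities.

* If $L$ meets $D$, then both ratios equal $\infty$ by (d).
* If $L$ is special, then $L\setminus K$ is special in $G-K$. Both ratios equal $0$, because special cliques are positive.
* Otherwise $L$ avoids $N[D]$, and both ratios equal $P_{R\setminus L}(\theta)/P_R(\theta)$ by (f).

*Part (g).* If every vertex is essential, then $D=V$ by (d). If no simplicial clique is positive, then $\mathcal A=\emptyset$ by (e), so $N(D)=\emptyset$ by (a). Since $D\ne\emptyset$ by (b) and $G$ is connected, again $D=V$. In both cases $G$ is critical by (a). ∎

## 5. Proofs of the corollaries

*Proof of Corollary 2.* By (2), $m(G)\ge c_\theta(G-\bigcup\mathcal K)-|\mathcal K|$ for every $\mathcal K$. By Theorem 1(a) and (b), equality holds for $\mathcal K=\mathcal A(G)$.

In the second assertion, the upper bound follows from $c_\theta\le c$. Conversely, fix $\mathcal K$. Each component of $G-\bigcup\mathcal K$ has a positive root. Rescale the weights on each component so that this root becomes $1$, and apply the first assertion with $\theta=1$. ∎

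**Lemma 13.** *Let $G$ be connected with $m(G)\ge2$. There are a special clique $K$, distinct vertices $a_1,a_2,a_3\in K$, and pairwise nonadjacent vertices $z_i\in L_i:=N(a_i)\setminus K$ with the following properties. The sets $L_1,L_2,L_3$ are pairwise disjoint, and each $z_i$ lies in a component of $G-K$ that meets $D(G)$.*

*Proof.* We use the tight frame $(D,\mathcal B)$ and the notation of the proof of Lemma 10. If some block $B$ is incident with at least three components, take $K=\widehat B$, choose $a_i\in B$ with distinct $C(a_i)$, and put $z_i=a_i^*$. The $L_i$ are disjoint by (4).

Otherwise every block is incident with exactly two components. Consider the bipartite incidence graph between blocks and components of $D$. A connected part of it with $j$ blocks has $2j$ edges, so it contains at most $j+1$ components of $D$. Since the excess is at least two, the incidence graph is disconnected. Let $D_1$ be the union of the components of $D$ in one connected part, and let $D_2=D\setminus D_1\neq\emptyset$. By (F1) and (F2), the sets $N[D_1]$ and $N[D_2]$ are disjoint and no edge joins them.

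Take a shortest path from $N[D_1]$ to $D_2$. Its second vertex lies in neither $N[D_1]$ nor $N[D_2]$. So the path begins $a,y,z$, with $a\in N(D_1)$ and $y\notin N[D]$. Let $B$ be the block of $a$, let $a'$ be a partner of $a$, and put $K=\widehat B$. Then $y\in K$.

By minimality, the vertices of the path from $z$ onwards lie outside $N[D_1]$ and have no neighbour in $N[D_1]$. In particular they avoid $K$, so they join $z$ to $D_2$ in $G-K$. The clique $N(y)\setminus K$ contains $z$, so it avoids $N[D_1]$. By (4), the choice
$$(a_1,a_2,a_3)=(a,a',y),\qquad(z_1,z_2,z_3)=(a^*,(a')^*,z)$$
has the required properties. ∎

*Proof of Corollary 3.* Let $\theta$ be a root; it is necessarily positive. Case 1 is immediate from Theorem 1(g). In case 2, some vertex is essential by Lemma 7, so all vertices are, and Theorem 1(g) applies. In case 3, if $m(G)\ge2$, then the six vertices in Lemma 13 induce a net. ∎

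*Proof of Corollary 4.* Take $K$ from Lemma 13. It is positive by Theorem 1(e). Suppose that $L_i$ and $L_j$, with $i\neq j$, lie in the same component of $G-K$. They are disjoint, so a shortest path between them in $G-K$ has at least two vertices. Together with $a_i$ and $a_j$, this path forms an induced cycle of length at least four, contrary to chordality.

So three distinct components of $G-K$ meet $D(G)=D(G-K)$. Each contains a whole component of $D(G-K)$, and hence an essential vertex of $G-K$. Each therefore has $\theta$ as a root. ∎

## 6. The theorems of Ku–Wong and Spier as a special case

Let $H,\lambda,r,\xi$ be as in Section 1.1. Choose $\rho>0$ with $\rho>\xi-r_u$ for all $u$. Form $H^+$ by attaching a pendant edge $p_u$ at each $u\in V(H)$. Let $G$ be the line graph of $H^+$, with the positive weights
$$w_e=\frac{\lambda_e}{\rho^2}\quad(e\in E(H)),\qquad w_{p_u}=1-\frac{\xi-r_u}{\rho}\quad(u\in V(H)),$$
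and take $\theta=1$. The edges of $H^+$ at $u\in V(H)$ form a simplicial clique $K_u$ of $G$. These cliques are distinct, and $G-K_u$ is the graph built in the same way from $H-u$.

**Proposition 14.** *Put $h_{H,u}=\eta_{H-u}/\eta_H$.*

1. *$f_{G,K_u}(1)=\rho\,h_{H,u}(\xi)$ for all $u$, and $m(G)$ is the multiplicity of $\xi$ as a root of $\eta_H$.*
2. *$D(G)=E(H[D_H])\cup\{p_u:u\in D_H\}$ and $\mathcal A(G)=\{K_u:u\in A_H\}$.*

*Proof.* The matching recurrence and (1) give
$$\frac1{h_{H,u}}=x-r_u-\sum_{v\sim u}\lambda_{uv}\,h_{H-u,v},\qquad
\frac1{f_{G,K_u}}=1-tw_{p_u}-t\sum_{v\sim u}\frac{\lambda_{uv}}{\rho^2}\,f_{G-K_u,\,K_v\setminus K_u}.$$
By induction, $-h_{H,u}$ maps the upper half-plane into itself. As in Lemma 6, its real zeros and poles are simple and its residues all have the same sign. So poles cannot cancel in either sum.

We prove the identity in part 1 by induction on $|V(H)|$. If some $h_{H-u,v}(\xi)$ with $v\sim u$ is infinite, then both $h_{H,u}(\xi)$ and $f_{G,K_u}(1)$ vanish. Otherwise, the second right-hand side at $t=1$ equals $1/\rho$ times the first at $x=\xi$. This proves the identity. Since the zeros and poles involved are simple, deleting $u$ from $H$ and deleting $K_u$ from $G$ change the two multiplicities by the same amount. By induction, the multiplicities agree.

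In particular, $K_u$ is essential exactly when $u\in D_H$. Since $N[p_u]=K_u$, Lemma 7 shows that the same is true of the vertex $p_u$. By Theorem 1(d), $p_u\in D(G)$ for every $u\in D_H$, and $K_u$ avoids $D(G)$ for every $u\notin D_H$.

Let $e=uv$ be an edge of $H[D_H]$. If $e\notin D(G)$, then $e\in N(D(G))$, so $e$ lies in a special clique $K$. But then $N(e)\setminus K$ contains the nonadjacent vertices $p_u$ and $p_v$, which is impossible. This proves the formula for $D(G)$.

It follows that $N(D(G))$ is the set of edges of $H$ between $D_H$ and $A_H$. The cliques $K_u$ with $u\in A_H$ are special and cover this set. By Theorem 1(a), there are no other special cliques. ∎

The components of $D(G)$ thus correspond to those of $H[D_H]$. Theorem 1(a) and (b) give the decomposition, the multiplicity formula and Gallai's lemma of [8]. Theorem 1(c) gives Spier's surplus theorem. Theorem 1(e), with $K=K_u$ and $L=K_v$, gives
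$$h_{H-u,v}(\xi)=h_{H,v}(\xi)\qquad(u\in A_H,\ v\ne u).$$
This is Spier's refined stability lemma, and it implies the stability lemma of Ku and Wong.
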